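# DIFFRACTION DATA GENERICALLY DETERMINE MANY-BODY MODELS OF AMORPHOUS MATERIALS

Claude

*Autonomous unpublished manuscript*

## Introduction

In this paper we take up the uniqueness problem of Reverse Monte Carlo (RMC) modeling [1]. Drabold, Biswas, Tafen and Atta-Fynn [2] built a reasonable model of amorphous silicon by fitting the structure factor together with three prescribed numbers: the mean bond angle, its rms deviation, and the fraction of fourfold atoms. They argued that diffraction cannot supply such information. Nor does anything guarantee that the three extra numbers are enough.

We prove that, among Gibbs ensembles, these numerical constraints can be replaced by a qualitative one: the forces have finite range and their many-body part is smooth. *For a generic pair potential, diffraction at one state point then determines the entire Hamiltonian, including its three-body and higher terms.* This holds in the infinite system, at every density and positive temperature, for any number of chemical species. No functional form is assumed for the many-body terms.

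We first recall what is known and state the results. Then we show how an $n$-atom correlation function can be read from $g(r)$, and how these correlations fix the Hamiltonian. Finally, we treat finite and noisy data.

## Henderson's theorem and its limits

Henderson [3] showed that $g(r)$ determines the potential if the interactions are known to be pairwise, and Evans [4] drew the consequence for RMC. Frommer, Hanke and Jansen [5] gave a rigorous proof in infinite volume. These are the closest earlier results. The known many-body extension determines a $k$-body potential from the $k$-body distribution [6], which conventional diffraction does not measure. A recent inversion formula recovers the pair interaction from the hierarchy of correlation functions [7]. A recent entropy functional treats many-body terms as given parameters, or couples them to higher distributions [8].

Practice has moved well past this theory. RMC is now combined with empirical, *ab initio* and machine-learned energies [9], many-body potentials are trained on radial distribution functions [10], and generative models invert spectra [11]. Maffettone *et al.* [12] discuss when structural models derived from pair data can be trusted. Distinct point configurations can have the same pair distances, although a generic finite configuration is fixed by them [13]. The latter fact concerns a single configuration and does not apply to a thermal average. To our knowledge, no earlier theorem recovers unknown many-body interactions from pair correlations.

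## Hamiltonians and Gibbs states

An atom $x$ has a position in $\mathbb R^3$ and one of finitely many species, and $\int dx$ includes the sum over species. A pair function consists of one radial function on $\mathbb R^3$ for each unordered pair of species.

The distance of closest approach is our unit of length. Fix a smooth radial core factor $c\ge0$ that vanishes exactly for $|x|\le1$ and equals 1 for $|x|\ge2$. A configuration is *admissible* if all its distances exceed 1. Fix also a maximal body order $K\ge2$, as large as desired. A *model* $(U,w)$ has Boltzmann weight

$$e^{-H(X)}=\prod_{\{x,z\}\subset X}c(x-z)e^{-U(x-z)}\;\exp\Big(-\sum_{Z\subset X,\ 1\le|Z|\le K}w(Z)\Big).\tag{1}$$

Here $U$ is a $C^1$ pair function. The terms $w(Z)$ are $C^\infty$ in the positions and invariant under permutations and Euclidean motions, including reflections. One-atom terms contain the chemical potentials. The model has a finite *range* $\ell$: $U$ vanishes at distances $\ge\ell$, and $w$ vanishes on clusters of diameter $\ge\ell$. The statement $H=H'$ means equality on all admissible configurations.

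Let $e^{-H(X|\omega)}$ be the product of those factors of (1), for $X\cup\omega$, that involve an atom of $X$. A *Gibbs state* is a probability law on admissible configurations $\omega$ of the whole space satisfying the Georgii–Nguyen–Zessin equations [14],

$$\Big\langle\sum_{Z\subset\omega,\ |Z|=j}F(Z,\omega\setminus Z)\Big\rangle=\frac1{j!}\int\big\langle F(Z,\omega)e^{-H(Z|\omega)}\big\rangle\,dZ.\tag{2}$$

We always take the state invariant under Euclidean motions. For a translation-invariant state, this amounts to powder averaging.

The correlation functions are the continuous functions $\rho(X)=\langle e^{-H(X|\omega)}\rangle$. The core and finite range give $e^{-H(X|\omega)}\le C^{|X|}$. By (2), the probability of exactly $j$ atoms in a bounded region $\Lambda$ is at most $(C|\Lambda|)^j/j!$ times the probability of none. Summing over $j$,

$$\mathrm{Prob}(\omega\cap\Lambda=\emptyset)\ge e^{-C|\Lambda|}.\tag{3}$$

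At known density and composition, the partial structure factors give the pair densities $\rho_{\alpha\gamma}(x)=\rho_\alpha\rho_\gamma g_{\alpha\gamma}(|x|)$. A single total structure factor gives only

$$P=\sum_{\alpha,\gamma}b_\alpha b_\gamma\rho_{\alpha\gamma},$$

where the scattering lengths $b_\alpha$ are assumed real and nonzero.

The class (1) covers the ensemble version of constrained RMC. Maximizing entropy at fixed pair correlations introduces a pair potential as Lagrange multiplier, which inverse Monte Carlo schemes fit up to a cutoff [15]. The bond-angle and coordination constraints of [2], with a smooth neighbor cutoff, add terms of type $w$.

## Structural Modeling from Diffraction Alone

Fix an integer $m\ge1$ and a length $R\ge7K^{1/3}$. Let $\mathcal U$ be the Banach space of $C^m$ pair functions that vanish for $|x|\ge R$. It includes all such potentials of shorter range. We take $\ell\ge R$ throughout.

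**Theorem 1.** *There is a dense $G_\delta$ set $\mathcal G\subset\mathcal U$ with the following property. Let $u\in\mathcal G$ and $\beta>0$. Take any Gibbs state of any model $(\beta u,w)$, and any Gibbs state of any second model $(U',w')$. Then $H=H'$ in each of these cases:*

*(i) the pair densities $\rho_{\alpha\gamma}$ of the two states agree;*

*(ii) the totals $P$ agree, and $U'-\beta u$ is smooth.*

Only $u$ is required to be generic. The second model may have any finite range, and phase coexistence is allowed.

Real data are finite and have limited resolution. Fix a resolution length $\lambda>0$ and any bounded sequence of distinct positive wave numbers $Q_1,Q_2,\dots$. Put

$$I_{\alpha\gamma}(Q)=\int\rho_{\alpha\gamma}(x)\,e^{-|x|^2/2\lambda^2}\,\frac{\sin Q|x|}{Q|x|}\,d^3x,\qquad I=\sum_{\alpha,\gamma} b_\alpha b_\gamma I_{\alpha\gamma}.$$

**Theorem 2.** *Let the data come from a Gibbs state of $(\beta u,w)$ with $u\in\mathcal G$. Let $(U_k,w_k)$ be trial models of a common range, with the $U_k$ in a compact subset of $C^1$ and the $w_k$ bounded in every $C^j$. Suppose a Gibbs state of the $k$th model reproduces all $I_{\alpha\gamma}(Q_i)$, $i\le k$, with maximal error tending to zero.*

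*Then $e^{-H_k}\to e^{-H}$ uniformly for each number of atoms. If $H$ has only one Gibbs state, the trial states converge to it in total variation in every bounded region.*

In the latter case the bond-angle distribution, coordination statistics and counts of rings of each size all converge to their true values, although none was imposed.

For finitely many parameters we obtain a linear error bound from the total intensity alone. Let $w_\theta=w^{(0)}+\sum_{i=1}^d\theta_iw^{(i)}$, with $\theta$ in a compact set. Assume that no nontrivial combination of $w^{(1)},\dots,w^{(d)}$ vanishes on all admissible clusters.

**Theorem 3.** *For $u$ in a bounded open set $\mathcal O\subset\mathcal U$, let Gibbs states of $(u,w_\theta)$ be given. Suppose they have finite susceptibility: in every ball $\Lambda$, the states at $\theta$ and $\theta'$ differ in total variation by at most $C(1+|\Lambda|)|\theta-\theta'|$, with one constant $C$. Then for each $u$ in an open dense subset of $\mathcal O$ there are $k$ and $C'$ such that*

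$$|\theta-\theta'|\le C'\max_{i\le k}|I_\theta(Q_i)-I_{\theta'}(Q_i)|\quad\text{for all }\theta,\theta'.$$

Being open, this subset contains a dense set of $C^\infty$ potentials. Theorems 1 and 2 do not use the susceptibility assumption.

## Ripples and Rigid Chains

Narrow ripples in the pair potential slightly favor certain distances. If these are the bond lengths of a rigid cluster, they also favor its end-to-end distance. The resulting feature in $g(r)$ has weight proportional to the probability of the cluster. For a long cluster it lies beyond the range of the competing model, which cannot produce it directly with its own pair potential.

Stillinger [16] related singularities of the hard-sphere $g(r)$ to contact clusters, and interacting singularities are a known tool in inverse problems for waves [17]. Our task is to isolate one cluster from all others, at arbitrary density.

A *chain* is an admissible list $X=(x_1,\dots,x_n)$, $n\ge5$, with $|x_i-x_j|<R$ whenever $|i-j|\le3$. Its *span* is $|x_1-x_n|$. A configuration is *generic* if its coordinates are algebraically independent over $\mathbb Q$.

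Let $G_n$ be the graph with the $N=3n-6$ edges $1\le|i-j|\le3$, labeled $1,\dots,N$, and the closing edge $\{1,n\}$, labeled 0. A graph is *globally rigid* if the edge lengths of a generic configuration fix that configuration up to congruence. We use three results on graphs with at least five vertices that are globally rigid in $\mathbb R^3$.

- **(R1)** Deleting an edge, and adding a vertex joined to its two ends and to two other vertices, preserves global rigidity [18].
- **(R2)** Such a graph is 4-connected and stays generically rigid when any edge is deleted [19].
- **(R3)** Suppose a generic configuration of such a graph has the same list of edge lengths as a generic configuration of another simple graph without isolated vertices. Then the matching of edges is induced by a graph isomorphism. The numbers of vertices need not be assumed equal [20].

The graph $G_5$ is complete, and $G_{n+1}$ arises from $G_n$ by (R1) applied to the closing edge. Hence every $G_n$ is globally rigid.

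Fix a generic chain $X$ of span $\ell+2$, with $\ell\ge R$, and let $t_0,\dots,t_N$ be its squared edge lengths. By (R2), any $N=3n-6$ of the edges form a minimally rigid graph. Therefore

$$\text{any }N\text{ of the numbers }t_0,\dots,t_N\text{ are algebraically independent over }\mathbb Q.\tag{4}$$

Fix a smooth $u_0\in\mathcal U$ and a smooth $\zeta\ge0$ supported in $[-1,1]$ with integral 1. For small $\delta$ put

$$\varepsilon=\delta^{N+m},\qquad L=N(N+m+1),\qquad u_\delta=u_0-\varepsilon\sum_{e=1}^N\zeta\Big(\frac{|x|^2-t_e}\delta\Big).$$

Ripple $e$ acts only on the pair of species found on edge $e$ of $X$. For small $\delta$ we have $u_\delta\in\mathcal U$, and $u_\delta\to u_0$ in $C^m$.

Fix a bound $B$, and consider models $(U,w)=(\beta u,w)$ of range $\ell$ with

$$\|u-u_\delta\|_{C^1}<\varepsilon^{N+1},\qquad B^{-1}\le\beta\le B,\qquad\|w\|_{C^L}\le B.\tag{5}$$

All $O$ and $o$ estimates as $\delta\to0$ are uniform over these models and their Gibbs states. They may depend on $X$, $u_0$ and $B$. The ripples are disjoint, so

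$$f:=e^{\beta(u_0-u_\delta)}-1=\varepsilon\sum_e\zeta_\delta\Big(\frac{|x|^2-t_e}\delta\Big),\qquad\zeta_\delta=\frac{e^{\beta\varepsilon\zeta}-1}\varepsilon.$$

The function $\zeta_\delta$ is supported in $[-1,1]$, is bounded in every $C^j$, and has integral $\beta+o(1)$.

Choose a smooth compactly supported $\Psi$ equal to $s^L/L!$ on a long interval about 0, and put $\psi=\Psi^{(L)}$. Thus $\psi=1$ on that interval, whose length is fixed in Lemma 2 and depends only on $X$. Our detector is the linear functional

$$T(h)=(\varepsilon\delta)^{-N}\int h(x)\,\psi\Big(\frac{|x|^2-t_0}\delta\Big)d^3x.$$

Note that $h=O(\varepsilon^{N+1})$ implies $T(h)=o(1)$.

**Proposition.** *(a) Under (5),*

$$T(\rho_{\alpha\gamma})=\kappa_{\alpha\gamma}\,\beta^N\rho(X)+o(1).\tag{6}$$

*The constant $\kappa_{\alpha\gamma}$ depends only on $X$. It is positive if $\{\alpha,\gamma\}$ is the pair of species at the ends of $X$, and zero otherwise.*

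*(b) Suppose a Gibbs state of a second model of range $\ell$, with $\|U'\|_{C^1}\le B$ and $\|w'\|_{C^L}\le B$, has the same pair densities. Then (6) also holds, uniformly, with $\rho'(X)$ in place of $\rho(X)$.*

The next three sections prove this.

## A Diagram Expansion at Any Density

In diagrams, $x_1,x_2$ denote two variable *root* atoms. Write the pair density as $c\,e^{-U}y$, where $y(x_1,x_2)$ is the average defining $\rho(x_1,x_2)$ with the direct factor $c\,e^{-U}$ between the roots omitted.

For a pair function $v$, let $H_v$ be $H$ with $U$ replaced by $v$. Define

$$A_p(x_1,\dots,x_p)=\big\langle e^{-H_v(x_1,\dots,x_p|\omega)}\big\rangle^\circ.$$

The circle means that the factor $c\,e^{-v}$ between the roots is omitted. The average is still taken in the Gibbs state of $H$.

These functions are Euclidean invariant. Only boundedly many atoms of $\omega$ enter, so each $A_p$ is bounded in $C^L$ when $v$ and $w$ are. By (3), $y$ and $A_2$ are bounded below by positive constants.

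**Lemma 1.** *Let $v$ be bounded in $C^L$ and supported in $|x|\le\ell+1$, and suppose $\varphi=e^{v-U}-1=O(\varepsilon)$. Then*

$$y=\sum_{p\ge2}\frac1{(p-2)!}\sum_\Gamma\int A_p\prod_{ij\in\Gamma}\varphi(x_i-x_j)\,dx_3\cdots dx_p+O(\varepsilon^{N+1}).\tag{7}$$

*Here $\Gamma$ runs over simple graphs on $\{1,\dots,p\}$ with at most $N$ edges, no edge $12$, and every vertex connected to a root.*

*Proof.* We iterate an identity of Mayer–Montroll type [21]. Put

$$F(S,V)=\Big\langle e^{-H_v(S\cup V|\omega)}\prod_{x\in V,\,z\in\omega}\big(1+\varphi(x-z)\big)\Big\rangle^\circ.$$

Then $y=F(\emptyset,\{x_1,x_2\})$ and $F(S,\emptyset)=A_{|S|}(S)$. With $k_V(z)=\prod_{x\in V}(1+\varphi(x-z))-1$, the product inside $F$ equals $\sum_{Z\subset\omega}\prod_{z\in Z}k_V(z)$. Equation (2) gives

$$F(S,V)=\sum_{j\ge0}\frac1{j!}\int_{|Z|=j}\ \prod_{z\in Z}k_V(z)\prod_{\{z,z'\}\subset Z}\big(1+\varphi(z-z')\big)\,F(S\cup V,Z)\,dZ.$$

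The integration regions are bounded, and the core bounds $j$. Iterate $N+1$ times, stopping a term when $Z=\emptyset$. Terms that have not stopped contain at least $N+1$ factors $\varphi$. Expanding the others produces graphs whose successive layers $Z$ are the vertices at graph distance $1,2,\dots$ from the roots. Distributing the labels among the layers turns the product of the factors $1/j!$ into $1/(p-2)!$. Graphs with more than $N$ edges go into the remainder. ∎

The expansion is finite, so it needs no small-density assumption.

## Which Diagrams Survive

Let $\Gamma$ be a loopless multigraph on $\{1,\dots,p\}$ with at most $N$ edges. Give each edge $a$ a label $e(a)\in\{1,\dots,N\}$, allowing repeats. Set $x_1=0$, let $q_a$ be the squared length of edge $a$, and let $\tau=|x_2|^2$. For $A$ supported in a fixed ball, define

$$J=\int A\;\psi\Big(\frac{\tau-t_0}\delta\Big)\prod_a\zeta_\delta\Big(\frac{q_a-t_{e(a)}}\delta\Big)\,d^3x_2\cdots d^3x_p.$$

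Call $\Gamma$ a *copy* if adding an edge $12$ with label 0, and discarding isolated vertices, gives $G_n$ with its labels.

**Lemma 2.**

1. *If some label is missing, $J=O(\delta^{L+1})\|A\|_{C^L}$.*
2. *If all labels occur, $J=O(\delta^N)\|A\|_\infty$. Unless $\Gamma$ is a copy, $J=o(\delta^N)\|A\|_\infty$.*
3. *For a copy without isolated vertices and $O(3)$-invariant $A$,*
$$J=\delta^N\big(\kappa_\Gamma\beta^NA(X)+o(1)\|A\|_{C^1}\big),\qquad\kappa_\Gamma>0.$$
*Here $X$ is translated and ordered according to the isomorphism.*

*Proof of 1.* If $\Gamma$ has no edges, integrate by parts $L$ times in $\tau$. Otherwise, repeated lengths can make the constraints degenerate. We remove the degeneracy by resolution of singularities, a device used for singular integrals by Atiyah [22].

Let $\mathbb F\subset\mathbb R$ be the field generated by the $t_{e(a)}$. By (4), $t_0$ is transcendental over $\mathbb F$. Apply Hironaka's principalization theorem [23] to the ideal generated by the polynomials $q_a-t_{e(a)}$. It gives a smooth variety $W$ and a proper morphism $\pi$ from $W$ to affine space, both defined over $\mathbb F$. The map is an isomorphism away from the common zeros, and the pulled-back ideal is that of a divisor with simple normal crossings.

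Restrict $\tau\circ\pi$ to $W$ or to any intersection of components of the divisor. These are smooth varieties over $\mathbb F$. By generic smoothness in characteristic zero, the critical values are finite in number and algebraic over $\mathbb F$. Hence $t_0$ is a regular value of every restriction.

Near each real point with $\tau\circ\pi=t_0$ there are therefore analytic coordinates $(s,z)$ in which

$$s=\tau\circ\pi-t_0,\qquad(q_a-t_{e(a)})\circ\pi=M(z)\,h_a(s,z).$$

Here $M$ is a monomial in $z$ alone, and the $h_a$ have no common zero. The complex zeros of the Jacobian of $\pi$ lie on the divisor, so the Jacobian is a monomial in $z$ times a nonvanishing function. Its absolute value is thus smooth in $s$.

By properness, finitely many such charts cover the support of the integrand for small $\delta$. Change variables by $\pi$ and use a fixed partition of unity. On the support of $\prod_a\zeta_\delta(Mh_a/\delta)$ we have $|M|\le C\delta$, since $\max_a|h_a|$ is bounded below. Each $s$-derivative of this product is consequently bounded independently of $\delta$. Now write $\psi(s/\delta)=\delta^L\partial_s^L[\Psi(s/\delta)]$ and integrate by parts $L$ times. The remaining $s$-interval has length $O(\delta)$, which proves 1.

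*Proof of 2.* Each label now occurs once. The $t_e$ are distinct, so $J=0$ for small $\delta$ if two edges, counting edge 0, join the same vertices. Assume they do not.

The map $q=(q_1,\dots,q_N)$ is polynomial over $\mathbb Q$. Its critical values lie in a proper algebraic set defined over $\mathbb Q$, so $t=(t_1,\dots,t_N)$ is a regular value. Cover the relevant compact part of $q^{-1}(t)$ by charts with coordinates $(q,z)$, where $z$ is a subset of the Cartesian coordinates. Substituting $q=t+\delta s$ gives the first bound.

If $\tau(t,z)\ne t_0$ for almost every $z$ in every chart, dominated convergence gives the second bound. Otherwise we can choose $z$ algebraically independent over $\mathbb Q(t)$ with $\tau(t,z)=t_0$. The field generated by the coordinates of $x_2,\dots,x_p$ then contains the $3(p-1)$ independent numbers $(t,z)$. After a generic translation we have a generic configuration with squared lengths $t_0,\dots,t_N$. By (R3), $\Gamma$ is a copy.

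*Proof of 3.* Here $q^{-1}(t)$ is a 3-manifold. By global rigidity, its subset $\tau=t_0$ is exactly the $O(3)$-orbit of $X$. This orbit is a compact 3-manifold, hence open and closed in $q^{-1}(t)$. The rest contributes $o(\delta^N)\|A\|_\infty$, as before.

Near the orbit, $|q_e-t_e|\le\delta$ for all $e$ implies $|\tau-t_0|\le C_0\delta$, with $C_0$ depending only on $X$. Choose $\psi=1$ on $[-C_0,C_0]$. On the same set $A=A(X)+O(\delta)\|A\|_{C^1}$. Integrating over $s$ proves 3, with $\kappa_\Gamma$ the integral of the positive Jacobian density over the orbit. ∎

*Proof of Proposition (a).* Apply Lemma 1 with $v=\beta u_0$, so that $\varphi=f+O(\varepsilon^{N+1})$. For each edge, multiply the amplitude by a smooth radial cutoff equal to 1 for $|x_i-x_j|\le\ell+1$. This changes no integral. Together with a cutoff on $|x_2|$, it gives the bounded support required in Lemma 2.

On the support of the detector, $\rho_{\alpha\gamma}=y$. Expand each $f$ into ripples. Terms with a missing label contribute at most $O((\varepsilon\delta)^{-N}\delta^{L+1})=O(\delta)$ to $T$. Of the rest, only copies survive.

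In a copy, each edge with a nonzero label carries the same unordered pair of species as in $X$. Every vertex lies in a triangle of such edges, and the three pairs on a triangle determine its three species. So all the species agree with those of $X$. Finally, $A_n(X)=\rho(X)+O(\varepsilon)$, because $v=U+O(\varepsilon)$ and the omitted factor equals 1. This proves (6). ∎

## A Competitor with Its Own Pair Potential

In part (b), $U'$ is arbitrary and may have ripples of its own. We show that the data leave it too little freedom to imitate the signal. Primes denote quantities of the second model.

**Step 1: $U'$ is smooth up to $O(\varepsilon)$.** Equality of the pair densities gives

$$U'=U+\log y'-\log y\tag{8}$$

for $|x|>1$. Values of $U'$ inside the core have no effect, so we redefine them by (8). Both $y$ and $y'$ are bounded below and bounded in $C^1$, so $U'$ remains bounded in $C^1$.

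Suppose $U'=v'+O(\varepsilon)$, with $v'$ bounded in $C^j$ and supported in $|x|\le\ell+1$. This holds for $j=1$, with $v'=U'$. Then $y'=A_2'+O(\varepsilon)$, where $A_2'$ is formed with $v'$.

Each factor containing $v'$ in $A_2'$ involves only one root. We may therefore differentiate $j$ times in $x_1$ and also $j$ times in $x_2$, up to total order $L$. But $A_2'$ depends only on $x_1-x_2$, so it is bounded in $C^{\min(2j,L)}$. By (8),

$$U'=\beta u_0+\log A_2'-\log A_2+O(\varepsilon),$$

where $A_2$ is formed with $\beta u_0$. Multiply by a smooth radial cutoff equal to 1 for $|x|\le\ell$ and 0 for $|x|\ge\ell+1$. This restores the supposition with $j$ replaced by $\min(2j,L)$.

After finitely many rounds, $U'=v'+O(\varepsilon)$ with $v'$ bounded in $C^L$. Lemma 1 now applies to $y'$, with $\varphi'=e^{v'-U'}-1$.

**Step 2: the form of $\varphi'$.** By a *diagram* we mean a function of the roots of the form

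$$\int A\prod_{ij\in\Gamma}f(x_i-x_j)\,dx_3\cdots dx_p,$$

where $\Gamma$ is any loopless multigraph. The amplitude $A$ is Euclidean invariant, is bounded in $C^L$, and vanishes unless each vertex is within a bounded distance of a root. The numbers and sizes of all diagrams below are bounded independently of $\delta$.

Call a diagram *minor* if $\|A\|_\infty=O(\varepsilon)$, or if some edge has an end other than the roots. A minor diagram is $O(\varepsilon)$, and its product with any diagram is minor. We claim that

$$\varphi'=f+\mathcal M+O(\varepsilon^{N+1}),\tag{9}$$

where $\mathcal M$ is a sum of minor diagrams.

Write $y=A_2(1+D)$ and $y'=A_2'(1+D')$. By (7), $D$ is a sum of minor diagrams plus $O(\varepsilon^{N+1})$, and $D'=O(\varepsilon)$. Equation (8) becomes

$$1+\varphi'=\sigma(1+f)(1+D)\sum_{i=0}^N(-D')^i+O(\varepsilon^{N+1}),\qquad\sigma=e^{v'-\beta u_0}\frac{A_2}{A_2'}.\tag{10}$$

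The function $\sigma$ is bounded in $C^L$, and (10) forces $\sigma=1+O(\varepsilon)$. So $\sigma-1$ is a minor diagram without edges.

Assume (9) with error $O(\varepsilon^k)$, where $k\le N$. For $k=1$ this holds with $\mathcal M=0$. Consider the terms of (7) that make up $D'$.

- A one-edge term has the form $\int A_3'(x_1,x_2,x_i+z)\varphi'(z)\,dz/A_2'$, with $i=1$ or 2. It is $O(\varepsilon)$ in $C^L$, whatever the regularity of $\varphi'$. It is thus a minor diagram without edges.
- In a term with at least two edges, replacing each $\varphi'$ by $f+\mathcal M$ costs only $O(\varepsilon^{k+1})$, and gives a sum of minor diagrams.

Hence $D'$ is a sum of minor diagrams plus $O(\varepsilon^{k+1})$. Equation (10) then gives (9) with error $O(\varepsilon^{k+1})$. Induction proves the claim.

**Step 3: minor diagrams give no signal.** Insert (9) into the expansion (7) of $y'$, with edge cutoffs as before. Diagrams with more than $N$ edges are $O(\varepsilon^{N+1})$. Consider a remaining diagram in which some edge $ij$ has been replaced by a minor diagram.

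If that minor diagram has amplitude $O(\varepsilon)$, so does the whole diagram. Parts 1 and 2 of Lemma 2 give a contribution $o(1)$ to $T$.

Otherwise the inserted piece has an internal vertex that is not isolated. Since $ij\ne12$, deleting $i$ and $j$ separates this vertex from a remaining root, even after the edge $12$ is added. But $G_n$ is 4-connected. The diagram is therefore not a copy, and again contributes $o(1)$.

What remains is (7) with bonds $f$ and amplitudes $A_p'$, where $A_n'(X)=\rho'(X)+O(\varepsilon)$. The calculation of part (a) proves part (b). ∎

## The "Scaffold" Method

We now prove Theorem 1. In case (ii) we absorb $U'-\beta u$ into $w'$, so that $U'=\beta u$.

**The generic set.** For each $n$ and each list of species, choose a countable dense set of generic chains of span greater than $R+2$. Fix such a chain $X$, of span $\ell+2$, and positive integers $B,j$.

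Call $u$ *good* for $(X,B,j)$ if hypothesis (i) or (ii) implies $|\rho(X)-\rho'(X)|<1/j$ whenever both models have range $\ell$ and

$$B^{-1}\le\beta\le B,\qquad\|w\|_{C^L},\ \|w'\|_{C^L},\ \|U'\|_{C^1}\le B.$$

For smooth $u_0$ and small $\delta$, every $u$ in the open neighborhood (5) of $u_\delta$ is good. In case (i) this follows from parts (a) and (b) of the Proposition. In case (ii), apply part (a) to both models. Only one unordered pair of species contributes to $T(P)$, and its coefficient is nonzero.

Smooth functions are dense in $\mathcal U$, and $u_\delta\to u_0$, so the good set has dense interior. Let $\mathcal G$ be the intersection of these countably many interiors. By Baire's theorem it is a dense $G_\delta$.

Take two models as in Theorem 1, and now let $\ell$ denote a common range for them. Taking $B$ large, letting $j\to\infty$, and using continuity gives

$$\rho(X)=\rho'(X)\quad\text{for every chain of span greater than }\ell+2.\tag{11}$$

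**Every cluster can be put in a chain.** Set $a=1.63K^{1/3}$, so that

$$a>1,\qquad\sqrt{18}\,a<R,\qquad a^3>4\pi K/3.$$

Take a cube $\Lambda$ about the origin, of half-side greater than $4\ell$, made of cubic cells of side $a$. The *scaffold* $Y$ has one atom of a fixed species at the center of each cell. Order the cells along a path that snakes through the layers from bottom to top, with consecutive cells sharing a face.

Let $Z\subset\Lambda$ be such that $Y\cup Z$ is admissible, and list its atoms cell by cell. No cell is empty, so atoms at most three places apart lie in cells at most three steps apart. Their distance is at most $a\sqrt{4^2+1+1}<R$. The first and last atoms lie in the bottom and top layers. Hence $Y\cup Z$ is a chain to which (11) applies. If $Y\cup Z$ is not admissible, both correlation functions vanish.

By (2) and inclusion–exclusion,

$$j_Y(Z):=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\Lambda^k}\rho(Y\cup Z\cup V)\,dV=\big\langle e^{-H(Y\cup Z|\omega)}\,\mathbf 1_{\omega\cap\Lambda=\emptyset}\big\rangle.\tag{12}$$

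The sum is finite, and by (11) it is the same for both models. Also $j_Y(\emptyset)>0$ by (3). If $Z$ lies within $2\ell$ of the origin, it does not interact with atoms outside $\Lambda$. Therefore

$$e^{-H(Z|Y)}=\frac{j_Y(Z)}{j_Y(\emptyset)}=e^{-H'(Z|Y)}.\tag{13}$$

**Removing the scaffold.** Write $(H-H')(X)=\sum_{Z\subset X}\Phi(Z)$, where $\Phi=w-w'$ with $U-U'$ added for pairs. Suppose $\Phi$ is nonzero on some admissible cluster, and choose such a cluster $Z$ with as many atoms as possible. It has at most $K$ atoms and diameter less than $\ell$.

Translate $Z$ so that its first atom is uniformly distributed in $[0,a]^3$. All its atoms then lie within $2\ell$ of the origin. Each comes within distance 1 of $Y$ with probability at most $4\pi/(3a^3)<1/K$. So some translate has $Y\cup Z$ admissible. For that translate, (13) and Möbius inversion give

$$0=\sum_{V\subset Z}(-1)^{|Z\setminus V|}(H-H')(V|Y)=\sum_{Y_1\subset Y}\Phi(Z\cup Y_1)=\Phi(Z).\tag{14}$$

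The last step uses maximality. This contradiction proves Theorem 1. ∎

The pair potential may also be taken generic in $C^\infty$, provided $w$ and $w'$ belong to a prescribed countable union of bounded subsets of $C^\infty$, such as a Gevrey class. In case (ii) this condition applies after $U'-\beta u$ has been absorbed into $w'$. One indexes the good sets by those bounded subsets in place of the $C^L$ bounds. Since $m$ can then be taken arbitrarily large in the construction of $u_\delta$, their interiors are dense in $C^\infty$.

## Finite and Noisy Data

We need one observation. Let $h$ be a radial function of at most polynomial growth. The Fourier transform of $h\,e^{-|x|^2/2\lambda^2}$ is entire in $Q$, and the $Q_i$ have an accumulation point. If the transform vanishes at every $Q_i$, then $h=0$ almost everywhere.

*Proof of Theorem 2.* From any subsequence extract another along which $U_k\to U'$ in $C^1$ and $w_k\to w'$ in $C^\infty$. The correlation functions of each order are uniformly bounded and uniformly Lipschitz, so we may assume that they converge locally uniformly.

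The probability densities of the configuration in a ball are finite inclusion–exclusion sums like (12), so they also converge uniformly. The states thus converge locally in total variation to an invariant state. Equation (2) for bounded local $F$ passes to the limit, so the limit is a Gibbs state of $(U',w')$.

By dominated convergence it reproduces every $I_{\alpha\gamma}(Q_i)$. By the observation it has the true pair densities, and Theorem 1 gives $H'=H$. Since the original subsequence was arbitrary, both conclusions follow. ∎

*Proof of Theorem 3.* Write $\Delta$ for the difference between values at $\theta$ and $\theta'$, and put $r=|\theta-\theta'|$.

First, the argument for (14) shows that the linear functions $\theta-\theta'\mapsto\Delta H(Z|Y)$ have no common nonzero null vector. Finitely many of them therefore bound $r$. For those $Z$ and for $Z=\emptyset$, the numbers $j_Y(Z)$ are bounded below uniformly on $\mathcal O$. Taking logarithms in the first equality of (13), and using (12), gives

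$$r\le C_1\sup_X|\Delta\rho(X)|,$$

where $X$ runs over the scaffold chains in $\Lambda$.

By the susceptibility bound, $\Delta\rho$ is Lipschitz in these $X$ with constant $O(r)$. Hence a sufficiently fine finite net of generic chains $X_1,\dots,X_s$, independent of $u\in\mathcal O$, satisfies

$$r\le2C_1\max_i|\Delta\rho(X_i)|.\tag{15}$$

Next, subtract the expansions (7) at $\theta$ and $\theta'$. The bonds are the same. The amplitudes, their derivatives, and the functions $F$ in the remainder are averages of bounded local functions that are Lipschitz in $\theta$. Thus, on bounded sets, $\Delta A_p=O(r)$ in $C^L$, and the remainders differ by $O(r\varepsilon^{N+1})$. Also $\Delta A_n(X_i)=\Delta\rho(X_i)+O(r\varepsilon)$. Lemma 2 is linear in the amplitude, so with ripples built from $X_i$,

$$T(\Delta P)=\kappa\,\Delta\rho(X_i)+o(1)\,r,\qquad\kappa\ne0.$$

Put $\eta=1/(8C_1)$. As in the construction of $\mathcal G$, there is an open dense set of $u\in\mathcal O$ for which

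$$|\Delta\rho(X_i)|\le\Big|\int\xi_i\,\Delta P\,d^3x\Big|+\eta r.$$

Here $\xi_i$ is bounded, radial, compactly supported, and independent of $\theta,\theta'$. Intersect these finitely many sets.

Finally, susceptibility gives $|\Delta P(x)|\le Cr(1+|x|^3)$. By the observation and the Hahn–Banach theorem, the kernels defining $I(Q_1),I(Q_2),\dots$ span a dense subspace of the radial functions in $L^1((1+|x|^3)d^3x)$. Each $\xi_i$ can thus be replaced by a finite combination of these kernels, at a further cost $\eta r$. Equation (15) becomes

$$r\le C_2\max_{i\le k}|\Delta I(Q_i)|+r/2,$$

which proves the theorem. ∎

## What the Results Do and Do Not Say

We have shown that (1) for generic pair potentials, Henderson's conclusion holds without the assumption of pairwise forces; (2) increasingly accurate fits then converge to the correct Hamiltonian and, when its Gibbs state is unique, to the correct local structure; and (3) for finitely many parameters and finite susceptibility, finitely many values of one total structure factor give a linear error bound.

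There are three limitations. First, "generic" is meant in the sense of Baire category. An arbitrarily small change of any potential in $\mathcal U$ makes Theorem 1 apply, but we do not decide the question for a particular named potential. Second, the signal used in the proof is extremely small, and we give no practical estimate of the precision required. Even the pairwise problem is known to be poorly conditioned [24], so constraints like those of [2] remain useful at present experimental precision. Third, the sample must be a Gibbs state of some finite-range effective Hamiltonian. For a glass this is a modeling assumption, and it excludes unscreened Coulomb forces.
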